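\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfi}{\mathfrak{i}}
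\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfw}{\mathfrak{w}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfQ}{\mathfrak{Q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Equidistribution of Steinitz classes]{Equidistribution of Steinitz Classes for Extensions with a Small Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R45 (primary), 11R04, 11R29, 11N36 (secondary)}
\keywords{Steinitz classes; Binary forms; Heights; Squarefree sieve}

\begin{document}

\begin{abstract}
Let $K$ be a number field and let $n\ge5$. We prove that Steinitz classes are equidistributed in $\Cl(K)$ among the degree $n$ extensions of $K$ that have a generator of small height, ordered by discriminant. One may also require squarefree discriminant and impose local conditions. We show in addition that each class comes from $\gg X^{1/2+(1+10^{-6})/(n-1)}$ extensions with squarefree discriminant of norm at most $X$. The main tool is a tail estimate for binary forms whose power saving grows linearly with $n$.
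\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $L/K$ be an extension of degree $n$. The \emph{Steinitz class} $\St(L/K)\in\Cl(K)$ is the class of $\bigwedge^n\cO_L$. Together with $n$, it determines $\cO_L$ as an $\cO_K$-module. Vemulapalli \cite{vem}, building on a construction of Kedlaya \cite{ked}, proved that for each $n>1$ each ideal class arises in this way from an extension with squarefree discriminant. We study how often each class arises.

For $n\le5$, all classes are equally common among $S_n$-extensions ordered by discriminant, by Kable and Wright \cite{kab} and by Bhargava, Shankar, and Wang \cite{bsw}. Their proofs count all such extensions, which is an open problem in general degree. We prove equidistribution in every degree $n\ge5$ for the extensions that have a small generator.

Put $D_L=\Nm\Disc(L/K)$. If $L=K(\theta)$, let $\Ht(\theta)=\prod_w\max(1,|\theta|_w)$, the product of the normalized absolute values being over all places of $L$. Let $\Ht(L)$ be the least height of a generator. Then
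\[
D_L^{1/(2n-2)}\ll\Ht(L)\ll D_L
\]
by \cite{sil} and \cite[Theorem 1.6]{six}. A \emph{specification} $\Sigma$ gives, for each place $v$ of $K$, a nonempty set $\Sigma_v$ of isomorphism classes of \'etale $K_v$-algebras of degree $n$. We require that for almost all $v$ this set contain every algebra with squarefree discriminant. We say that $L$ \emph{satisfies} $\Sigma$ if $L\otimes K_v\in\Sigma_v$ for all $v$. For example, $\Sigma$ may impose no condition, or it may say that $\Disc(L/K)$ is squarefree. Extensions are counted up to $K$-isomorphism. Put
\[
\eta_n=\max\Big(\frac2{n+1},\ \frac n{10^6}\Big),\qquad \xi_n=\min\Big(\eta_n,\ \frac16\Big).
\]
From now on $K$, an integer $n\ge5$, and a specification $\Sigma$ are arbitrary and fixed.

\begin{theorem}\label{mainthm}
Let $\frac1{2(n-1)}<\lambda<\frac1{2(n-1-\xi_n)}$. There is a constant $C>0$ such that, for every $c\in\Cl(K)$, the number of degree $n$ extensions $L/K$ satisfying $\Sigma$ with
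\[
D_L\le X,\qquad \Ht(L)\le D_L^{\lambda},\qquad \St(L/K)=c
\]
is asymptotic to $CX^{1/2+2\lambda}$. Almost all of them are $S_n$-extensions.
\end{theorem}

For $\lambda<1/(2n-2)$ the family is finite. For $\lambda>1$ it omits only finitely many extensions, so equidistribution of its $S_n$-extensions would be the full analogue of \cite{kab,bsw}. We do not prove that. The families in Theorem~\ref{mainthm} are expected to have density zero among all extensions ordered by discriminant.

If only a lower bound is wanted, $\xi_n$ can be replaced by $\eta_n$.

\begin{theorem}\label{lowerthm}
For every $c\in\Cl(K)$ and $\eps>0$ and all large $X$, there are
\[
\gg X^{\frac12+\frac1{n-1-\eta_n}-\eps}
\]
degree $n$ $S_n$-extensions $L/K$ satisfying $\Sigma$ with $D_L\le X$ and $\St(L/K)=c$.
\end{theorem}

With no condition on the Steinitz class, Ellenberg and Venkatesh \cite{ev} obtained the exponent $\frac12+\frac1{n^2}$. Over $\QQ$, Bhargava, Shankar, and Wang \cite{bsw1,bsw2} obtained $\frac12+\frac1n$ and then $\frac12+\frac1{n-1}$, and Patil \cite{pat} added $O(n^{-4})$ to the latter. The exponent in Theorem~\ref{lowerthm} is larger than all of these, and its gain over $\frac12+\frac1{n-1}$ has order $1/n$.

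We can also treat all degree $n$ extensions, provided that they are ordered by height.

\begin{theorem}\label{heightthm}\leavevmode
\begin{enumerate}
\item The number of degree $n$ extensions $L/K$ satisfying $\Sigma$ with $\Ht(L)\le H$ and $\St(L/K)=c$ is asymptotic to $C_cH^{n+1}$. The constant $C_c$ is positive and depends only on $c$ modulo $\Cl(K)^{n-1}$.
\item As $\theta$ runs by height through all algebraic numbers of degree $n$ over $K$, the classes $\St(K(\theta)/K)$ are equidistributed if and only if $\#\Cl(K)$ is prime to $n-1$.
\end{enumerate}
\end{theorem}

Over $\QQ$, fields were counted by the naive height of their smallest defining polynomial in \cite{eight}.

Here is an outline of the argument. A binary form $f=f_0x^n+\dots+f_ny^n$ defines an order $R_f$ in an extension $L$, and $\St(L/K)$ is determined by the content of $f$ and the index of $R_f$. As in \cite{vem}, the conditions $f_{n-1}\in\mfm$ and $f_n\in\mfm^2$ force $\mfm$ to divide the index. We let $\mfm$ grow with $f$, as is done over $\QQ$ in \cite{pat} and in the heuristics of \cite{st}. In Theorem~\ref{mainthm} the index of a typical form is a large, nearly squarefree ideal, and we show that its class is equidistributed. The difficulty is to rule out a further, unknown factor of the index. The following theorem does this.

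\begin{theorem}\label{tailthm}
Let $H,M\ge1$. Consider the irreducible binary forms $f$ of degree $n$ over $K$, up to scaling, whose roots have height at most $H$. Call $f$ exceptional if there is a squarefree ideal $\mfm$ of norm at least $M$ such that, for each $\mfp\mid\mfm$, a multiple of $f$ that is primitive at $\mfp$ is $\GL_2(\cO_{K,\mfp})$-equivalent to a form with $f_{n-1}\in\mfp$ and $f_n\in\mfp^2$. The number of exceptional forms is
\[
\ll H^{n+1+\eps}\big(M^{-1}+H^{-\eta_n}\big).
\]
\end{theorem}

Over $\QQ$, an estimate of this kind is the core of \cite{bsw2}, with a saving of order $1/n$ for odd $n$ and $1/n^6$ for even $n$. Oller \cite{oll} proved one for monic polynomials over number fields. Those proofs lift $f$ to symmetric matrices. We instead pass a small auxiliary form $g$ through the singular points of $f$, and count $f$ with $g$ fixed. The value of $f$ at a root of $g$ has a large square factor, so the count is governed by $\Pic(R_g)[2]$. Only a crude average bound for this group is needed.

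\section{Binary forms and the rings $R_f$}\label{rings}

Write $\cO=\cO_K$, $d=[K:\QQ]$ and $K_\infty=K\otimes\RR$. The norm of a prime $\mfp$ is always denoted by $q$. Implied constants may depend on $K,n,\Sigma,\eps$ and on parameters that have been fixed, and $\eps$ may change from line to line.

The \emph{size} of $a\in K$ is $\sz(a)=\max_{\sigma\colon K\to\CC}|\sigma a|^d$. For $B\ge1$ there are $\asymp B$ integers of size at most $B$. A nonzero element of a fractional ideal $\mfa$ has size at least $\Nm\mfa$. If $\prod_{v\mid\infty}t_v$ exceeds a suitable constant times $\Nm\mfa$, then the box $\{|x|_v\le t_v\}\subset K_\infty$ contains a nonzero element of $\mfa$ and a fundamental domain for $\mfa$.

Let $V_k$ be the space of binary forms of degree $k\le n$, and let $\Delta$ be the discriminant. The size of a form is the largest size of a coefficient, and its content is denoted by $\mfc(f)$. For finite $v$ put $\|f\|_v=\max_i|f_i|_v$. For infinite $v$ let $\|f\|_v$ be the Mahler measure raised to the power $[K_v:\RR]$. The height $\Ht(f)=\prod_v\|f\|_v\ge1$ is multiplicative and invariant under scaling. For irreducible $f$ it is the height of a root.

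Fix integral representatives $\mfc_1=\cO,\dots,\mfc_h$ of $\Cl(K)$. Following Schanuel \cite{sch}, call $f$ \emph{reduced} if its content is some $\mfc_i$ and $(\log\|f\|_v)_{v\mid\infty}$ lies in the sum of the line $\RR\cdot([K_v:\RR])_v$ and a fixed fundamental parallelepiped for the unit lattice. Each nonzero form is proportional to exactly $w_K$ reduced forms, where $w_K$ is the number of roots of unity in $K$. A reduced form has $\max_i|\sigma f_i|^d\asymp\Ht(f)$ for every $\sigma$.

Call $g$ \emph{centered} if its content is some $\mfc_i$ and $|\sigma g_0|^d\asymp\sz(g)\asymp\Ht(g)$ for every $\sigma$. The roots of $g(x,1)$ are then bounded. If $g\in V_k$ is reduced, then $g(x,y+tx)$ is centered for some $t\in\{0,\dots,kd\}$, since by interpolation each $\sigma$ excludes at most $k$ values of $t$.

For $f\in V_k(K)$ with $\Delta(f)\ne0$, let $\Spec R_f$ be the closure of $\{f=0\}$ in $\PP^1_{\cO}$. This is the ring studied in \cite{wood}. It is locally free of rank $k$ and has discriminant $\Delta(f)\mfc(f)^{2-2k}$. Let $\mfi(f)\subseteq\cO$ be its index in the maximal order of $L_f=R_f\otimes K$. The same definitions apply over $K_\mfp$, where the algebra and the index are locally constant functions of $f$. For $k=n$, write $D_f=D_{L_f}$ and
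\[
u_v(f)=\|f\|_v^{n-1}|\Delta(f)|_v^{-1/2}\gg1,\qquad u(f)=\prod_{v\mid\infty}u_v(f).
\]

\begin{lemma}\label{formula}
If $f\in V_n(K)$ is irreducible, then
\[
\St(L_f/K)=[\mfc(f)^{n-1}\mfi(f)]^{-1},\qquad \Ht(f)^{n-1}=u(f)\Nm\mfi(f)\,D_f^{1/2}.
\]
\end{lemma}
\begin{proof}
We have $\Delta(f)\cO=\mfc(f)^{2n-2}\mfi(f)^2\Disc(L_f/K)$. Taking norms gives the second formula. The number $\Delta(f)$ is the discriminant of some $K$-basis $e_1,\dots,e_n$ of $L_f$. If $\bigwedge^n\cO_{L_f}=\mfa\,e_1\wedge\dots\wedge e_n$, then $\Disc(L_f/K)=\mfa^2\Delta(f)$, which gives the first.
\end{proof}

Let $g\in V_k(K)$ have $g_0\Delta(g)\ne0$, and let $\phi$ be the image of $x$ in $E=K[x]/g(x,1)$. By Euler's formula, the pairing $\langle a,b\rangle=\Tr_{E/K}(ab/g_x(\phi,1))$ equals $g_0^{-1}$ times the coefficient of $\phi^{k-1}$ in $ab$.

\begin{lemma}\label{ideal}
The fractional ideal $J=R_g+R_g\phi$ is invertible, with $[J:R_g]=|\Nm g_0|/\Nm\mfc(g)$ and $J^{k-1}=\bigoplus_{i<k}\cO\phi^i$. The $\cO$-dual of $R_g$ under $\langle\,,\rangle$ is $\mfc(g)J^{k-2}$.
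\end{lemma}
\begin{proof}
The ideal $J$ is the restriction of $\cO(1)$ to $\Spec R_g$, trivialized by $y$. We may work locally and take $g$ primitive. The case $k=1$ is clear. Put $\zeta_i=g_0\phi^i+\dots+g_{i-1}\phi$. For $0\le a<k$, the ideal $J^a$ has the basis $1,\phi,\dots,\phi^a,\zeta_{a+1},\dots,\zeta_{k-1}$ \cite[\S2]{wood}. Thus $R_g$ and $J^{k-2}$ pair integrally, and they have indices $g_0^{k-1}$ and $g_0$ in $J^{k-1}$. They are dual because the pairing on $J^{k-1}$ has determinant $\pm g_0^{-k}$.
\end{proof}

Let $S_0$ be the set of primes dividing $(2nd)!\,\mfc_1\cdots\mfc_h$. A \emph{mark} is a finite set $Z$ of closed points of $\PP^1_\cO$ that lie above distinct primes $\mfp\notin S_0$ and are rational over $\cO/\mfp$. Let $\mfm_Z$ be the product of these primes, and put $\Nm Z=\Nm\mfm_Z$. Let $\Lambda_k(Z)$ and $\Lambda_k(2Z)$ be the modules of integral forms that lie in the ideal sheaf of $Z$ and in its square. At the point $x=0$, membership of $\Lambda_n(2Z)$ means $f_{n-1}\in\mfp$ and $f_n\in\mfp^2$. So $\Lambda_k(Z)$ has index $\Nm Z$ in $V_k(\cO)$, and $\Lambda_n(2Z)$ has index $(\Nm Z)^3$ in $V_n(\cO)$.

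We say that $f$ is \emph{singular} at a point of $\Spec R_f$ if $R_f$ is not regular there. A reduced form is singular at all points of $Z$ exactly when it lies in $\Lambda_n(2Z)$, and then $\mfm_Z\mid\mfi(f)$. Conversely, if $\mfp$ exactly divides $\mfi(f)$, then $f$ has exactly one singular point above $\mfp$, and it is rational. This is because the $\mfp$-part of $\cO_{L_f}/R_f$ has order $q$.

Call $f\in V_n(\cO)$ \emph{degenerate} at $\mfp\notin S_0$ if $\Delta$ and all its partial derivatives vanish at $f$ modulo $\mfp$. Otherwise the reduction of $f$ is separable, or has one double root and no other multiple root. In that case Hensel's lemma shows that $\mfp^2\nmid\Disc(L_f/K)$, and any singular point above $\mfp$ is rational.

\section{Proof of Theorem~\ref{tailthm}}

We begin with $2$-torsion. The passage to pairs of symmetric matrices is due to Wood \cite{wood2}, and Ho, Shankar, and Varma \cite{hsv} used it to prove much finer results over $\QQ$. We need a rough bound over $K$ that includes reducible forms and nonmaximal orders.

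\begin{lemma}\label{torsion}
Let $k\le n$ be odd and let $G\ge1$. Then $\sum_g\#\Pic(R_g)[2]\ll G^{k+1+\eps}$, where $g\in V_k(K)$ runs up to scaling over the centered forms with $\Delta(g)\ne0$ and $\Ht(g)\le G$.
\end{lemma}
\begin{proof}
The case $k=1$ is clear, so let $k\ge3$. Given an invertible ideal $\mfA$ with $\mfA^2=\delta R_g$, put $\mfB=\mfA J^{(k-3)/2}$ and define
\[
A(a,b)=\langle a,b/\delta\rangle,\qquad B(a,b)=A(\phi a,b),\qquad
\|a\|=\max_{\tau\colon E\to\CC}\frac{|\tau a|}{|\tau(\delta g_x(\phi,1))|^{1/2}}.
\]
By Lemma~\ref{ideal}, the forms $A$ and $B$ take values in $\mfc(g)^{-1}$ on $\mfB$, and the $A$-dual of $\mfB$ is $\mfc(g)J\mfB$. Give the unit ball of $E\otimes\RR$ volume $1$. Then $\Tr_{K/\QQ}A$ has determinant $\asymp1$ in absolute value, so $\mfB$ has covolume $\asymp[J:R_g]^{1/2}\asymp\Ht(g)^{1/2}$.

Choose $e_1,\dots,e_k\in\mfB$ in turn, each a shortest vector outside the $K$-span of the previous ones. Put $t_i=\|e_i\|^d$. Up to bounded factors, the successive minima of $\mfB$ are the $\|e_i\|$, each repeated $d$ times. Hence $\prod t_i\asymp\Ht(g)^{1/2}$, and $\bigoplus\cO e_i$ has bounded index in $\mfB$. The numbers $A(e_i,e_j)$ and $B(e_i,e_j)$ have size $\ll t_it_j$.

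We claim that
\begin{equation}\label{cusp}
t_it_{k-i}\gg1\qquad(1\le i<k).
\end{equation}
If this fails for some $i<k/2$, then $A$ and $B$ vanish on $U\times W$, where $U\subset W$ are spanned by the first $i$ and the first $k-i$ vectors. Then $U$ is the $A$-orthogonal complement of $W$, and $\phi U\subseteq U$. So $A$ vanishes on a nonzero ideal of the \'etale algebra $E$, which is impossible. It follows from \eqref{cusp} that $G^{-1/2}\ll t_i\ll G^{1/2}$. At the cost of a factor $G^\eps$, we may therefore confine each $t_i$ to a dyadic interval.

Replace each $e_j$ by $e_j+\sum_{i<j}a_{ij}e_i$, with $a_{ij}\in\cO$ of size at most $t_j/t_i$. This gives $\gg\prod_{i<j}t_j/t_i$ bases obeying the same bounds. At most $2^k$ bases have the same pair of Gram matrices, because an automorphism of $(E,A,B)$ is multiplication by a square root of $1$. Conversely, the Gram matrices determine the action of $\phi$, and hence $g$ up to scaling. They determine the module $\mfB$ up to $O(1)$ choices. The number of pairs $(g,[\mfA])$ is therefore
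\begin{equation}\label{gram}
\ll\prod_{i\le j}\max(1,t_it_j)^2\prod_{i<j}\frac{t_i}{t_j}.
\end{equation}
Let $i\le j$. If $i+j\ge k$, then $t_it_j\gg1$. If $i+j<k$, then \eqref{cusp} gives
\[
\max(1,t_it_j)^2\ll(t_it_j)^2\,\frac{t_{k-i}}{t_j}\,\frac{t_{k-j}}{t_i}.
\]
When $i=j$, enlarge the last ratio to $t_k/t_i$. The ratios that now occur all have the form $t_b/t_a$ with $a<b$, and no pair $(a,b)$ occurs twice. So \eqref{gram} is $\ll\prod_{i\le j}(t_it_j)^2=(\prod t_i)^{2(k+1)}\ll G^{k+1}$.
\end{proof}

\begin{proposition}\label{switch}
Let $k$ be odd and let $l$ be odd or zero, with $0\le l\le k$ and $k+l\le n$. Suppose that $H^{1/2}\le G\le H$ and $1\le M\le G^{k+1}$. The number of reduced irreducible $f\in V_n$ with $\Ht(f)\le H$ that lie in $\Lambda_n(2Z)$ for some mark with $M\le\Nm Z<2M$ is
\[
\ll H^{n+1+\eps}\big(M^{-1}+(G/H)^{l+1}\big).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the auxiliary form.}
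By Minkowski's theorem, $\Lambda_k(Z)$ contains a nonzero form of size at most $C_0M^{1/(k+1)}\le C_0G$, where $C_0$ is a constant. Among all odd $j\le k$ and all nonzero $g^*\in\Lambda_j(Z)$ of size at most $C_0G$, choose a pair that minimizes $Q=\sz(g^*)^{j+1}$. Then $Q\ll M$. Multiply the radical of $g^*$ by linear forms of bounded height, and rescale, to get a reduced form $g$ of degree $j$ with $\Delta(g)\ne0$ and $\Ht(g)\ll\Ht(g^*)$.

Split $Z$ into the set $Z_1$ of its regular points on $\Spec R_g$, the set $Z_2$ of its singular points on $\Spec R_g$, and the set $Z_3$ of its points off $\Spec R_g$. Then $\mfm_{Z_3}$ divides $\mfc(g^*)$, so
\begin{equation}\label{gsmall}
\Ht(g)\Nm Z_3\ll\sz(g^*)=Q^{1/(j+1)}\ll G.
\end{equation}
The minimality of $Q$ gives
\begin{align}
\sz(w)&\gg\Ht(g)&&\text{for }0\ne w\in\Lambda_{j-2}(Z_1\cup Z_2),\label{noadj}\\
\sz(w)&\gg\min(G,Q^{1/(l+1)})&&\text{for }0\ne w\in\Lambda_l(Z).\label{nosmall}
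\end{align}
For \eqref{noadj}, take a nonzero $a\in\mfm_{Z_3}$ of size $\ll\Nm Z_3$ and compare $ax^2w\in\Lambda_j(Z)$ with $g^*$. When $l=0$, \eqref{nosmall} holds because $\sz(w)\ge M\gg Q$.

The forms $f$ of height $O(G)$ number $O(G^{n+1})$, which is acceptable. We discard them, so that $f$ and $g$ are coprime. After one of $O(1)$ substitutions in $\GL_2(\ZZ)$, we may assume that $g$ is centered. We then count forms $f$ of size $\ll H$. At the cost of a factor $H^\eps$, we fix $j$ and dyadic ranges for $Q$, for $\Ht(g)\asymp G_1$, and for $\Nm Z_i\asymp M_i$. Now fix $g$. Fix also $Z_2$, which has $O(H^\eps)$ possible values because $\mfm_{Z_2}\mid\Delta(g)$.

\emph{Step 2: factoring the value of $f$.}
Put $R=R_g$ and $\alpha=f(\phi,1)\in E^\times$. Let $\mfP$ and $\mfQ$ be the ideals of $Z_1$ and $Z_2$ in $R$. The ideal $\mfP$ is invertible. Since $g\in\Lambda_j(2Z_2)$, we have $[R:\mfQ^2]=(\Nm Z_2)^3$. Since $f\in\Lambda_n(2Z)$, there is an invertible ideal $\mfb\subseteq\mfQ^2$ with
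\[
\alpha R=J^n\mfP^2\mfb,\qquad |\Nm_{E/\QQ}\alpha|\asymp G_1^{-n}M_1^2[R:\mfb].
\]
In particular $[R:\mfb]\ll H^{O(1)}$. In the completion $R_\mfn$ at a maximal ideal, the generators of $\mfb R_\mfn$ form a set of Haar measure $(1-[R:\mfn]^{-1})/[R_\mfn:\mfb R_\mfn]$. These sets lie in $\mfQ^2R_\mfn$, and they are disjoint for distinct ideals of $R_\mfn$. Hence, summing over the possible $\mfb$,
\begin{equation}\label{bsum}
\sum_\mfb\frac1{[R:\mfb]}\ll M_2^{-3}\prod_{[R:\mfn]\ll H^{O(1)}}\big(1-[R:\mfn]^{-1}\big)^{-1}\ll H^\eps M_2^{-3}.
\end{equation}

Use the basis $1,\dots,\phi^{j-1}$ to identify $E\otimes\RR$ with $K_\infty^j$. Let $\|a\|$ now denote the operator norm of multiplication by $a$. As $g$ is centered, this norm is comparable to the sup norm of the coordinates, uniformly in $g$. Let $\mathcal B$ be its unit ball. The set $\exp\mathcal B$ is bounded and contains $1+\frac12\mathcal B$. So $H^{-1/d}\alpha\exp\mathcal B$ lies in a ball of bounded radius and has volume $\gg H^{-j}|\Nm_{E/\QQ}\alpha|$. For fixed $\mfb$, take a maximal disjoint family of these sets. We find that the values of $\alpha$ are covered by
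\begin{equation}\label{patches}
\ll\frac{H^jG_1^n}{M_1^2[R:\mfb]}
\end{equation}
sets of the form $\alpha_*\exp(2\mathcal B)$.

Fix $\mfb$ and $\alpha_*$, and write $\alpha=\alpha_*\exp(a)$ with $\|a\|\le2$. The class of $\mfP$ lies in a single coset of $\Pic(R)[2]$, and $R^\times/R^{\times2}$ has bounded order. So the pairs $(\alpha,\mfP)$ fall into $O(\#\Pic(R)[2])$ groups with the following property: if $(\alpha_0,\mfP_0)$ is one member of a group, every member is $(z^2\alpha_0,z\mfP_0)$ for some $z\in E^\times$. With $a_0$ attached to $\alpha_0$, the element $z\exp((a_0-a)/2)$ is one of the $O(1)$ square roots of $1$ in $E\otimes\RR$. Subdivide each group according to this root, and choose a new base member in each part. We may then assume that
\begin{equation}\label{zcond}
z\in\mfP_0^{-1},\qquad \|z\|\le e^2.
\end{equation}

\emph{Step 3: counting $z$.}
Let $\mathfrak L$ be the $\cO$-dual of $\mathfrak W=\mfc(g)J^{j-2}\mfP_0\mfQ$ under $\langle\,,\rangle$. By Lemma~\ref{ideal}, the lattice $\mathfrak L$ contains $\mfP_0^{-1}$, the index $[\mathfrak L:R]$ is $\asymp M_1M_2$, and $R$ has covolume $\asymp G_1^{j-1}$.

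We claim that every nonzero $w\in\mathfrak W$ has $\|w\|\gg G_1^{1/d}$. Indeed, $\langle1,w\rangle$ is an integer of size $\ll\|w\|^d/G_1$, so the claim holds unless this integer is zero. In that case $w\in J^{j-1}$ has no term in $\phi^{j-1}$, so it is the value of an integral form of degree $j-2$. This form vanishes at the points of $\mfP_0\mfQ$, and the claim follows from \eqref{noadj} for the base member.

Consider the real pairing $\Tr_{K/\QQ}(g_0\langle\,,\rangle)$ on $K_\infty^j$. Its matrix and the inverse matrix are bounded. The $\ZZ$-dual of $\mathfrak L$ is $g_0^{-1}\mathfrak D_{K/\QQ}^{-1}\mathfrak W$, where $\mathfrak D$ denotes the different. By the claim, its nonzero vectors have norm $\gg1$. By transference, $\mathfrak L$ has a basis of bounded vectors. So \eqref{zcond} has $\ll M_1M_2/G_1^{j-1}$ solutions. Together with \eqref{bsum} and \eqref{patches}, this shows that the number of pairs $(\alpha,Z_1)$ is
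\begin{equation}\label{alphas}
\ll H^\eps\,\#\Pic(R)[2]\,\frac{H^jG_1^{n-j+1}}{M_1M_2^2}.
\end{equation}

\emph{Step 4: recovering $f$.}
Fix $(\alpha,Z_1)$, and let $Z$ be the mark of one form that gives this pair. Any two such forms differ by $\ell g$, where $\ell$ has degree $n-j$, coefficients in $\mfc(g)^{-1}$, and size $\ll H/G_1$. The product $\ell g$ vanishes to order two on $Z_1$, while $g$ vanishes there to order exactly one. After multiplication by a fixed integer, $\ell$ therefore lies in $\Lambda_{n-j}(Z_1)$. This module is a union of $O(M_2M_3)$ cosets of $\Lambda_{n-j}(Z)$.

There is an integer $0\le t\ll H^\eps$ such that $x+ty$ vanishes at no point of $Z$. This follows by inclusion--exclusion, since at most $d$ classes are excluded modulo each rational prime $p\mid\Nm Z$, and $p>2d$. Consider the forms $(x+ty)^{n-j-l}w$, where $w\in V_l(\cO)$ has size at most a small constant times $\min(H/G,Q^{1/(l+1)})$. Their number is
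\[
\gg P:=\min\big((H/G)^{l+1},Q\big),
\]
and their size is $\ll H^{1+\eps}/G_1$. By \eqref{nosmall} and the inequality $H/G\le G$, they are pairwise incongruent modulo $\Lambda_{n-j}(Z)$. Translating by them, we see that a coset contains $\ll H^\eps(H/G_1)^{n-j+1}/P$ forms of size $\ll H/G_1$.

Multiplying by $M_2M_3$ and by \eqref{alphas}, we find that $g$ accounts for
\[
\ll H^{n+1+\eps}\,\#\Pic(R_g)[2]\,\frac{M_3^2}{MP}
\]
forms $f$. Sum over $g$ with Lemma~\ref{torsion}. By \eqref{gsmall} we have $G_1^{j+1}M_3^2\ll Q$, so the total is $\ll H^{n+1+\eps}Q/(MP)$. The proposition follows because $Q\ll M$.
\end{proof}

The saving in Proposition~\ref{switch} is weakest when $M$ is close to $H^{n-1}$. In that range $D_f$ is small, and we recover $f$ from a few traces, following an idea of Ellenberg and Venkatesh \cite{ev}; see also \cite{lot}.

\begin{lemma}\label{smalldisc}
If $n\ge1000$, there are $O(H^{4n/5})$ reduced irreducible $f\in V_n$ with $\Ht(f)\le H$ and $D_f\le H^{n/200}$.
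\end{lemma}
\begin{proof}
Let $\theta$ be a root of $f$, let $L=K(\theta)$, and put $a=\lceil n/16\rceil$. By \cite[Theorem 1.6]{six}, $\cO_L$ has a $\ZZ$-basis all of whose conjugates are $\ll D_L^{1/(nd)}$. The elements $\theta^i\beta^s$ with $0\le i<a$ and $0\le s<16$ span $L$ over $K$ when $\beta=\theta^a$. They therefore do so for all $\beta$ outside a hypersurface of bounded degree. So we may choose such a $\beta\in\cO_L$ with conjugates $\ll H^{1/(200d)}$.

By Minkowski's theorem, there is a nonzero $w\in\mathfrak D_{L/K}^{-1}(\cO_L+\theta\cO_L)^{1-2a}$ with
\[
|\tau w|\max(1,|\tau\theta|)^{2a-1}\ll H^{2a/(nd)}\qquad\text{for all }\tau\colon L\to\CC.
\]
For $0\le i<2a$ and $0\le s\le30$, the trace $\Tr_{L/K}(w\theta^i\beta^s)$ is then an integer of size $\ll H^{2a/n+s/200}$. The number of possible lists of these traces is $\ll H^{62a(2a/n+15/200)}\le H^{4n/5}$. Up to $O(1)$ choices of a monomial basis, the list determines the Gram matrices of $\Tr(wee')$ and $\Tr(w\theta ee')$. These determine the characteristic polynomial of $\theta$.
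\end{proof}

\begin{proof}[Proof of Theorem~\ref{tailthm}]
Remove the primes of $S_0$ from $\mfm$ and divide into dyadic ranges. It suffices to count the forms in Proposition~\ref{switch}. By Lemma~\ref{formula} we may assume that $M\ll H^{n-1}$. Take $k$ to be the largest odd integer at most $n$, take $l=n-k$, and let $G$ be a large constant times $H^{(n-1)/(k+1)}$. Then $(G/H)^{l+1}\ll H^{-2/(n+1)}$. This proves the theorem when $\eta_n=2/(n+1)$, and in particular when $n<1000$.

Suppose that $n\ge1000$. By Lemma~\ref{smalldisc} we may assume that $D_f>H^{n/200}$, so that $M\ll H^{n-1-n/400}$. Take $G=H^{1-1/800}$. Let $l$ be the largest odd integer at most $n/800$, and let $k$ be the largest odd integer at most $n-l$. Then $G^{k+1}\ge H^{n-n/400}\ge M$ for large $H$. Also $l+1\ge n/1200$, so $(G/H)^{l+1}\le H^{-n/10^6}$.
\end{proof}

\section{Counting forms with prescribed index}

We first give a version of the geometric sieve \cite{bha} that is uniform in the lattice $\Lambda_n(2Z)$. For related estimates over $\QQ$, see \cite{pat2}.

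\begin{lemma}\label{geom}
Let $B\ge1$, and suppose that $\Lambda=\Lambda_n(2Z)$ has a $\ZZ$-basis of size $\ll H/B$. The number of $f\in\Lambda$ of size $\ll H$ that are degenerate at some $\mfp\nmid\mfm_Z$ with $q>Y$ is
\[
\ll H^{n+1+\eps}(\Nm Z)^{-3}(B^{-1}+Y^{-1}).
\]
\end{lemma}
\begin{proof}
Let $w_1,\dots,w_r$ be the basis, and choose $w_0\in\Lambda$ of size $\ll H/B$ with $\Delta(w_0)\ne0$. Let $t_0,\dots,t_r$ be independent and uniform among the integers of size at most $B$. There are $\ll H^{n+1}(\Nm Z)^{-3}$ forms $f\in\Lambda$ of size $\ll H$. By averaging, it suffices to bound for each of them the probability that $f+\sum_{i\ge0}t_iw_i$ has the stated property. We use the Schwartz--Zippel lemma. A nonzero polynomial of bounded degree in the $t_i$ vanishes with probability $\ll B^{-1}$. A polynomial that is nonzero modulo $\mfp$ vanishes modulo $\mfp$ with probability $\ll B^{-1}+q^{-1}$.

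As $\Lambda$ surjects onto $V_n(\cO/\mfp)$, this applies to $\Delta$ and disposes of the $O(H^\eps)$ primes dividing $\Delta(w_0)$. For the other primes, put $f'=f+\sum_{i\ge1}t_iw_i$. Let $F(f')$ be the resultant in $t$ of $\Delta(f'+tw_0)$ and its derivative. The polynomial $F$ is nonzero because $\Delta$ is squarefree, so $F(f')=0$ with probability $\ll B^{-1}$. Otherwise $\mfp$ is one of the $O(H^\eps)$ prime factors of $F(f')$, and $t_0$ must lie in one of $O(1)$ classes modulo $\mfp$.
\end{proof}

Write $\mfi(f)=\mfm(f)\mfw(f)$, where $\mfm(f)$ is the product of the primes that exactly divide $\mfi(f)$. Thus $\mfw(f)$ is squarefull. Put $b(f)=u(f)\Nm\mfw(f)$. We show that $b(f)$ is usually bounded, even among forms of large index.

Let $\rho(\mfp^e)$ be the measure of the primitive $f\in V_n(\cO_\mfp)$ with $\mfp^{2e}\mid\Delta(f)$, and extend $\rho$ multiplicatively. Put $N=\binom n2$ and $\kappa=1/(12N)$.

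\begin{lemma}\label{local}
The sum of $\rho(\mfw)(\Nm\mfw)^{1+\kappa}$ over squarefull $\mfw$ converges. For $v\mid\infty$, the forms in a fixed bounded subset of $V_n(K_v)$ with $|\Delta(f)|_v\le t^2$ have measure $\ll t^{1+2\kappa}$.
\end{lemma}
\begin{proof}
At an infinite place we may assume that $\|f\|_v\asymp1$, by homogeneity and because $(n-1)(1+2\kappa)<n+1$. At any place, one of the substitutions $y\mapsto y+ix$ with $0\le i\le n$ makes the leading coefficient $\gg1$, and a unit if the place is finite and outside $S_0$. After rescaling $x$ at the primes of $S_0$, it suffices to treat monic polynomials with integral roots, or bounded roots if $v\mid\infty$.

These are the characteristic polynomials of elements $\alpha$ of boundedly many \'etale algebras $E$. The map from $\alpha$ to its characteristic polynomial has Jacobian $|\Disc E|_v^{1/2}|\Delta(\alpha)|_v^{1/2}$; compare \cite{st}. Write $\Delta(\alpha)=I(\alpha)^2\Disc E$, where $I$ is the index form, of degree $N$. For $\mfp\notin S_0$ the ring $\cO_E$ is monogenic, so in a suitable basis $I$ is a unit times a polynomial monic in one coordinate. Hence $|I|_v\le t$ on a set of measure $\ll t^{1/N}$. The same bound holds at each of the finitely many other places. This proves the second assertion, and it gives $\rho(\mfp^e)\ll q^{-e-e/N}$.

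For $\mfp\notin S_0$ and $e\ge2$, an algebra with discriminant $\mfp^s$ contributes at most
\[
q^{-e-s/2}\vol\{\alpha\in\cO_E:\operatorname{ord}_\mfp I(\alpha)\ge e-s/2\}
\]
to $\rho(\mfp^e)$. If $s=1$ or $2$, the volume is $O(q^{-1})$. If $s=0$, then modulo $\mfp$ the form $I$ is geometrically a product of distinct linear forms, so the volume is $O(q^{-2})$. Thus $\rho(\mfp^e)\ll q^{-e-3/2}$ in all cases. Interpolating between the two bounds gives $\rho(\mfp^e)\ll q^{-5/4-e(1+2\kappa)}$ for $e\ge2$, which proves the first assertion.
\end{proof}

\begin{lemma}\label{tight}
Fix $0<\xi<\xi_n$. For all $M,T>0$, the number of reduced irreducible $f\in V_n$ with $\Ht(f)\le H$, $u(f)\Nm\mfi(f)\ge M$ and $b(f)\ge T$ is
\[
\ll H^{n+1}\big(M^{-1}T^{-\kappa}+H^{-\xi}\big).
\]
\end{lemma}
\begin{proof}
Let $\mfm$ be squarefree, and let $\mfw$ be squarefull and prime to $\mfm$. For $v\mid\infty$ let $U_v\ge1$ be a power of $2$, and put $U=\prod U_v$. Suppose that $U\Nm(\mfm\mfw)\ll H^{1/2}$. We claim that the number of reduced $f$ of height at most $H$ with $\mfm\mid\mfm(f)$, $\mfw\mid\mfw(f)$ and $u_v(f)\gg U_v$ for all $v\mid\infty$ is
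\begin{equation}\label{box}
\ll H^{n+1}\rho(\mfw)\,U^{-1-2\kappa}\prod_{\mfp\mid\mfm}\frac{q+1}{q^3}.
\end{equation}
Indeed, for content $\mfc_i$ the finite conditions confine $f$ to a set of classes modulo $\mfc_i\mfm^2\mfw^2$ of density at most $\rho(\mfw)\prod(q+1)q^{-3}$. The form $H^{-1/d}f$ is bounded and satisfies $|\Delta|_v\ll U_v^{-2}$. This remains true if its coefficients are moved by elements of the box $|x|_v\ll U_v^{-2}$, which contains a fundamental domain for $H^{-1/d}\mfc_i\mfm^2\mfw^2$. So the claim follows from Lemma~\ref{local}.

Put $Y=H^{\xi'}$ with $\xi<\xi'<\xi_n$, so that $Y^3\le H^{1/2}$. Each of the following cases contributes $O(H^{n+1+\eps}/Y)$ forms.
\begin{itemize}
\item $\Nm\mfm(f)>Y$. Apply Theorem~\ref{tailthm}.
\item $\mfw(f)$ has a prime factor of norm greater than $Y$. At this prime $f$ is degenerate or has a rational singular point. Apply Lemma~\ref{geom} with $Z=\emptyset$, and Theorem~\ref{tailthm}.
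\item $\Nm\mfw(f)>Y$ and there is no such prime. Then $\mfw(f)$ has a squarefull divisor with norm in $(Y,Y^3]$. Apply \eqref{box} and Lemma~\ref{local}.
\item $u(f)>Y$. Apply \eqref{box} to the tuples $(U_v)$ with $U\asymp Y$.
\end{itemize}
For the remaining forms, apply \eqref{box} with $\mfm=\mfm(f)$, $\mfw=\mfw(f)$ and $U_v\asymp u_v(f)$. The sum of $\prod(q+1)q^{-3}$ over $\Nm\mfm\ge x$ is $O(1/x)$, and we have $\Nm\mfm\gg M/(U\Nm\mfw)$. So these forms number
\[
\ll\frac{H^{n+1}}M\sum_{U\Nm\mfw\gg T}\rho(\mfw)\Nm\mfw\;U^{-2\kappa}\ll\frac{H^{n+1}}{MT^\kappa}.\qedhere
\]
\end{proof}

We turn to the main term. Fix a finite set $S\supseteq S_0$ outside which $\Sigma_\mfp$ contains all algebras with squarefree discriminant. Fix compact open sets $\Omega_\mfp\subseteq V_n(\cO_\mfp)$ for $\mfp\in S$, and a bounded Jordan measurable set $\Omega_\infty\subset V_n(K_\infty)$. Normalize volume so that $V_n(\cO)$ has covolume $1$.

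For $\mfp\notin S$ and $e\in\{0,1\}$, let $\Omega^e_\mfp$ be the set of primitive forms with algebra in $\Sigma_\mfp$ and index $\mfp^e$. It is compact and open; call its measure $\mu_e(\mfp)$. Then
\begin{equation}\label{dens}
\mu_0(\mfp)=1+O(q^{-2}),\qquad \mu_1(\mfp)=(q+1)q^{-3}\big(1+O(q^{-1})\big),
\end{equation}
and both are positive. The first estimate holds because $\Omega^0_\mfp$ contains every form with $\mfp^2\nmid\Delta$. For the second, let $z$ be one of the $q+1$ rational points above $\mfp$, and let $\pi$ be a uniformizer. On $\Lambda_n(2\{z\})\otimes\cO_\mfp$, the polynomial $\Delta/\pi^2$ is integral and nonzero modulo $\mfp$. Wherever it is a unit, the form has index $\mfp$ and an unramified algebra.

For a mark $Z$ with $\mfm_Z$ prime to $S$, let $\cN(Z)$ be the number of irreducible $f\in\Lambda_n(2Z)\cap H^{1/d}\Omega_\infty$ that lie in $\Omega_\mfp$ for $\mfp\in S$, in $\Omega^1_\mfp$ for $\mfp\mid\mfm_Z$, and in $\Omega^0_\mfp$ for all other $\mfp$. The product of the local densities predicts that $\cN(Z)$ is close to
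\[
\mathcal E(Z)=C_\Omega H^{n+1}\prod_{\mfp\mid\mfm_Z}\frac{\mu_1(\mfp)}{(q+1)\mu_0(\mfp)},\qquad
C_\Omega=\vol\Omega_\infty\prod_{\mfp\in S}\vol\Omega_\mfp\prod_{\mfp\notin S}\mu_0(\mfp).
\]
Call $Z$ \emph{good} if $\Lambda_n(2Z)$ has a $\ZZ$-basis of size at most $H^{1/2}$. Since $\mfm_Z^2V_n(\cO)\subseteq\Lambda_n(2Z)$, all marks of norm at most $H^{1/5}$ are good when $H$ is large.

\begin{proposition}\label{count}
Fix $\eta<\eta_n$, and let $1\le M\le H^\eta$. Let $\cZ$ be a set of good marks with $\mfm_Z$ prime to $S$ and $M\le\Nm Z<2M$. As $H\to\infty$, uniformly in $M$ and $\cZ$,
\[
\sum_{Z\in\cZ}|\cN(Z)-\mathcal E(Z)|=o(H^{n+1}/M).
\]
If each $Z\in\cZ$ is a single point, the sum is $o(H^{n+1}/(M\log2M))$. Both statements remain true if $\cN(Z)$ counts only the forms with Galois group $S_n$.
\end{proposition}
\begin{proof}
Fix a large integer $T$, and put $\omega(Z)=T^{-1}+\sum_{\mfp\mid\mfm_Z,\,q>T}q^{-1}$. We measure all counts for a given $Z$ in units of $H^{n+1}/M^3$.

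The conditions at $S$ and at the primes with $q\le T$ are congruences to a bounded modulus. As $Z$ is good, the number of forms satisfying these conditions is a Riemann sum whose mesh tends to zero uniformly in $Z$. By \eqref{dens}, it differs from $\mathcal E(Z)$ by $O(\omega(Z))+o(1)$ units. It remains to bound the forms that fail some other condition.

At a prime $\mfp\mid\mfm_Z$, failure implies that $\Delta/\pi^2$ vanishes modulo $\mfp$. As in the proof of Lemma~\ref{geom}, this costs $O(q^{-1}+H^{-1/2})$ units. At a prime $\mfp\nmid\mfm_Z$ with $q\le H^{1/4}$, failure implies that $\mfp^2\mid\Delta$. This costs $O(q^{-2})$ units, because $\mfp^2\Lambda_n(2Z)$ has a basis of size $\ll H$. By Lemma~\ref{geom}, degeneracy at some $\mfp\nmid\mfm_Z$ with $q>H^{1/4}$ costs $o(1)$ units.

Next take the $T$ smallest primes outside $S$ that do not divide $\mfm_Z$. Their product has norm $O_T(H^\eps)$. At each of them, each separable factorization type occurs with density $\gg1$. A proper subgroup of $S_n$ misses a conjugacy class. So the forms without Galois group $S_n$ cost $O(T^{-1})$ units.

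Any remaining form that fails is irreducible, and is singular on $Z$ and at a further rational point with $q>H^{1/4}$. Such a form belongs to $O(H^\eps)$ marks $Z$. Moreover, $O(H/\Ht(f))$ integral forms of size $\ll H$ are proportional to a given $f$. Apply Theorem~\ref{tailthm} in dyadic ranges of the height. It shows that these forms contribute $\ll H^{n+1+\eps}(M^{-1}H^{-1/4}+H^{-\eta_n})$ to the whole sum, which is negligible.

Finally, $\sum_{Z\in\cZ}\omega(Z)\ll M^2/T$ and $\#\cZ\ll M^2$. For single points both bounds improve by a factor $\log2M$. Let $H\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{mainthm}, \ref{lowerthm} and \ref{heightthm}}

To pass from forms to fields, we need to know when two small forms define the same field. The first half of the next proof is an arithmetic version of Castelnuovo's argument for bounding the genus of a curve. For a statement of this kind about almost all forms over $\QQ$, see \cite{eight}.

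\begin{lemma}\label{unique}
For each $T\ge1$ there are a constant $C(T)$ and a finite set $\Gamma_T\subset\PGL_2(K)$ with the following property. Let $f,f'\in V_n(K)$ be irreducible, with $L_f\simeq L_{f'}$ and
\[
\Ht(f')\le T\Ht(f),\qquad b(f)\le T,\qquad D_f\ge C(T)\Ht(f)^{2\lceil n/2\rceil}.
\]
Then $f'$ is proportional to $f\circ\gamma$ for some $\gamma\in\Gamma_T$.
\end{lemma}
\begin{proof}
Let $\theta,\theta'\in L=L_f$ be roots of $f,f'$. Suppose first that they are not $\PGL_2(K)$-equivalent. Let $U\subset L$ be a $K$-subspace of dimension $s$, with $2\le s\le n-2$. We claim that $U+\theta U$ or $U+\theta'U$ has dimension at least $s+2$.

If not, then the successive conditions $\theta e\in U,\dots,\theta^{s-1}e\in U$ on $e\in U$ each lower the dimension by at most one. So $U$ has a basis $e,e\theta,\dots,e\theta^{s-1}$, and likewise a basis $e',e'\theta',\dots,e'\theta'^{s-1}$. The $n$ embeddings of $L$ over $K$ then give $n$ points of $\PP(U^*)=\PP^{s-1}$ that lie on two rational normal curves, parametrized over $K$ by $\theta$ and by $\theta'$. Such a curve is determined by any $s+2$ of its points. So the curves coincide and $\theta,\theta'$ are equivalent, a contradiction.

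Start from $U=K+K\theta$ and apply the claim repeatedly, with one last step if the dimension reaches $n-1$. We obtain $r,r'$ with $r+r'\le\lceil n/2\rceil$ such that the $\theta^i\theta'^j$ with $i\le r$ and $j\le r'$ span $L$. These elements lie in $(\cO_L+\theta\cO_L)^r(\cO_L+\theta'\cO_L)^{r'}$. Hadamard's inequality now gives $D_L^{1/2}\ll\Ht(\theta)^r\Ht(\theta')^{r'}$, which is false if $C(T)$ is large.

Thus $f'$ is proportional to some $f\circ\gamma$, and it remains to bound the height of $\gamma$. At each place write $\gamma=k_1\operatorname{diag}(\varpi,1)k_2$ up to a scalar, where $k_1,k_2$ lie in the standard maximal compact subgroup and $t_v=|\varpi|_v^{-1}\ge1$. If $f\circ k_1=\sum a_ix^iy^{n-i}$, then
\[
\|f\circ\gamma\|_v\,|\det\gamma|_v^{-n/2}\asymp t_v^{n/2}\max_i|a_i|_vt_v^{-i},
\]
with equality at the finite places.

If $v$ is infinite or divides $\mfw(f)$, then $|\Delta(f)|_v\gg_T\|f\|_v^{2n-2}$. As $\Delta$ lies in the ideal $(a_0,a_1)$, the maximum is $\gg_Tt_v^{-1}\|f\|_v$. At every other place the maximum is at least $t_v^{-2}\|f\|_v$. For otherwise, taking $f$ primitive, we would have $a_0\in\mfp^3$, $a_1\in\mfp^2$ and $a_2\in\mfp$. Then $R_f$ would have a local ring of multiplicity at least $3$. Such a ring has colength at least $2$ in its normalization, contrary to $\mfp\nmid\mfw(f)$.

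Multiplying over all places gives $\Ht(f')\gg_T\Ht(f)(\prod t_v)^{n/2-2}$. Since $n\ge5$, this bounds $\prod t_v$, which is comparable to the square of the height of $\gamma\in\PP^3(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $N_c(H,X)$ count the extensions satisfying $\Sigma$ with $\Ht(L)\le H$, $D_L\le X$ and $\St(L/K)=c$. Put $M=H^{n-1}X^{-1/2}$, so that $H^{n+1}/M=H^2X^{1/2}$. Fix $\xi<\xi_n$. We show that
\begin{equation}\label{two}
N_c(H,X)\sim C_*H^2X^{1/2}\qquad\text{as }M\to\infty\text{ with }M\le H^\xi,
\end{equation}
where $C_*>0$ is independent of $c$.

Let $\cF$ be the set of reduced irreducible $f$ with $\Ht(f)\le H$ and $D_f\le X$ whose fields satisfy $\Sigma$. Let $\nu(f)$ be the number of forms of height at most $H$, up to scaling, that define $L_f$. Then $N_c(H,X)$ is the sum of $1/(w_K\nu(f))$ over the $f\in\cF$ with Steinitz class $c$. For fixed large $T$, let $\cF_T\subseteq\cF$ be defined by
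\[
\Ht(f)\ge H/T,\qquad D_f\ge X/T^2,\qquad b(f)\le T.
\]
Choose $\xi<\xi'<\xi_n$. By Lemmas~\ref{formula} and \ref{tight}, the forms with $\Ht(f)\asymp H'$, $D_f\le X'$ and $b(f)\ge T'$ number $\ll H'^2X'^{1/2}T'^{-\kappa}+H'^{n+1-\xi'}$. Summing over dyadic $H'\le H$, we get
\begin{equation}\label{trunc}
\#(\cF\setminus\cF_T)\ll(T^{-\kappa}+o(1))H^2X^{1/2}.
\end{equation}

Let $f\in\cF_T$ have Galois group $S_n$. Then $L_f$ has no nontrivial $K$-automorphism, so the stabilizer of the line $Kf$ in $\PGL_2(K)$ is trivial. For large $H$, Lemma~\ref{unique} gives
\begin{equation}\label{nu}
\nu(f)=\#\{\gamma\in\Gamma_T:\Ht(f\circ\gamma)\le H\}.
\end{equation}
Choose matrices representing $\Gamma_T$. Take $S$ so large that they lie in $\GL_2(\cO_\mfp)$ outside $S$, and that $S$ contains every prime that can divide $\mfw(f)$ when $b(f)\le T$. Then $\Ht(f\circ\gamma)$ is the product of $\|f\circ\gamma\|_v$ over $S$ and the infinite places.

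At the primes of $S$, the valuation of $\Delta$ is bounded on $\cF_T$. So $\cF_T$ is covered by finitely many disjoint sets $\prod_{\mfp\in S}\Omega_\mfp$, independent of $H$ and $X$, on each of which the following data at $S$ are constant: the algebras, the content $\mfc_i$, the index $\mfi_S$, and the numbers $\|f\circ\gamma\|_\mfp$. Fix one of these sets. A form of $\cF_T$ in it has $\mfi(f)=\mfi_S\mfm_Z$, where $Z$ is its set of singular points outside $S$. By Lemma~\ref{formula}, it has Steinitz class $c$ exactly when
\begin{equation}\label{class}
[\mfm_Z]=c^{-1}[\mfc_i^{n-1}\mfi_S]^{-1}.
\end{equation}

The same lemma gives $D_f/X=(\Ht(f)/H)^{2n-2}\big(M/(u(f)\Nm\mfi(f))\big)^2$. So the remaining conditions defining $\cF_T$, together with the weight given by \eqref{nu}, are expressed by a function
\[
\Phi\big(H^{-1/d}f,\ \Nm Z/M\big).
\]
Here $\Phi$ is bounded, has compact support in $V_n(K_\infty)\times(0,\infty)$, and does not depend on $H$, $X$ or $c$. It is continuous almost everywhere, for all but countably many $T$. Indeed, its discontinuities lie in the zero set of $\Nm\Delta$, in level sets of $u$, and in level sets of functions homogeneous of nonzero degree under some scaling. We may therefore approximate $\Phi$ from above and below by linear combinations of indicator functions of sets $\Omega_\infty\times[s,s')$, with $0<s<s'\le2s$.

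All marks involved are good. By Proposition~\ref{count}, such an indicator function contributes
\[
C_\Omega H^{n+1}\sum_{sM\le\Nm\mfm<s'M}\frac{\psi(\mfm)}{(\Nm\mfm)^2}+o(H^{n+1}/M),
\qquad \psi(\mfm)=\prod_{\mfp\mid\mfm}\frac{q^2\mu_1(\mfp)}{\mu_0(\mfp)},
\]
and the forms without Galois group $S_n$ are negligible. The sum is over the class \eqref{class}, and we set $\psi(\mfm)=0$ unless $\mfm$ is squarefree and prime to $S$. By \eqref{dens}, $\psi=1*\psi'$ with $\sum|\psi'(\mfa)|/\Nm\mfa<\infty$. Integral ideals are equidistributed in $\Cl(K)$. Hence $\psi$ has the same positive mean value $\prod_\mfp(1-q^{-1})(1+\psi(\mfp)/q)$ on every class.

It follows that $\cF_T$ contributes $(C_T+o(1))H^2X^{1/2}$ to $N_c(H,X)$, where $C_T$ is independent of $c$. We have $C_T>0$ for large $T$, because every \'etale $K_v$-algebra is defined by a nonempty open set of forms. Letting $T\to\infty$ and using \eqref{trunc} proves \eqref{two}, with $C_*=\lim C_T\ge C_T>0$. The same argument counts the $S_n$-extensions, with the same constant.

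Finally fix $r>1$. The number of extensions in the theorem with $Y<D_L\le rY$ lies between the values of $N_c(H,rY)-N_c(H,Y)$ at $H=Y^\lambda$ and at $H=(rY)^\lambda$. Formula \eqref{two} applies because $0<n-1-\frac1{2\lambda}<\xi_n$. Sum over $Y=X/r,X/r^2,\dots$ and let $r\to1$. This proves the theorem with $C=C_*/(1+4\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerthm}]
Fix $0<\eta<\eta_n$, and put $M=H^\eta$ and $a=\lfloor(n-1)/4\rfloor$. We first show that, above a prime with $M\le q<2M$, all but $o(q)$ of the rational points $z$ are good marks.

By Minkowski's theorem, there are nonzero integral forms of degrees $a$ and $a+1$ that vanish at $z$ and have sizes $\ll q^{1/(a+1)}$ and $\ll q^{1/(a+2)}$. They are nonzero modulo $\mfp$ when $H$ is large. So they have reduced irreducible factors $g_1,g_2$ that vanish at $z$ and obey the same bounds. If $g_1$ and $g_2$ are proportional, then $z$ is a zero of a reduced form of degree at most $a$ and size $\ll q^{1/(a+2)}$. This accounts for $O(q^{(a+1)/(a+2)})$ points. Otherwise $g_1^2$ and $g_2^2$ are coprime, and their degrees add up to at most $4a+2\le n+1$. Their products with monomials therefore span $V_n(K)$. These products lie in $\Lambda_n(2\{z\})$ and have size $\ll q^{2/(a+1)}$. So $\{z\}$ is good, because $\eta_n<(a+1)/4$.

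For $\mfp\in S$, choose a nonempty compact open set $\Omega_\mfp$ of primitive forms with constant index and with algebra in $\Sigma_\mfp$. Let $\Omega_\infty$ be a small closed ball of forms with algebra in $\Sigma_v$ for each $v\mid\infty$. Let $\cZ$ consist of the good points above the primes with $M\le q<2M$ in the class \eqref{class}, where now $\mfc_i=\cO$. The prime ideal theorem for ideal classes gives $\#\cZ\gg M^2/\log M$. By Proposition~\ref{count}, we obtain $\gg H^{n+1-\eta}/\log H$ distinct forms with Galois group $S_n$ whose fields satisfy $\Sigma$ and have Steinitz class $c$.

These forms have $\Ht(f)\asymp H$, $b(f)\ll1$ and $D_f\asymp H^{2(n-1-\eta)}$. Since $n-1-\eta>\lceil n/2\rceil$, Lemma~\ref{unique} shows that each field occurs $O(1)$ times. Take $H$ to be a small constant times $X^{1/(2(n-1-\eta))}$, and take $\eta$ close to $\eta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heightthm}]
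We repeat the proof of \eqref{two} with no condition on $D_f$. Now $\cF_T$ is defined by $\Ht(f)\ge H/T$ and $u(f)\Nm\mfi(f)\le T$. By Lemma~\ref{tight}, this discards $O((T^{-1}+o(1))H^{n+1})$ forms. Formula \eqref{nu} still holds. We take $S$ to contain all primes that can divide $\mfi(f)$, and use Proposition~\ref{count} with $Z=\emptyset$. For each content $\mfc_i$ and each index $\mfi$, the weighted count in $\cF_T$ is then a constant times $H^{n+1}$, up to $o(H^{n+1})$.

This constant does not depend on $i$. Indeed, multiply each $\Omega_\mfp$ by a local generator of $\mfc_i$, and multiply $\Omega_\infty$ by $(\Nm\mfc_i)^{1/d}$. This changes neither the heights nor $C_\Omega$. For large $T$, the constant is positive when $\mfi=\mfi_S\mfp$, where $\mfi_S$ is as in the proof of Theorem~\ref{lowerthm} and $\mfp$ is a fixed large prime in any given class. Letting $T\to\infty$ and using Lemma~\ref{formula} proves (1).

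For (2), we drop the weight $1/\nu(f)$ and impose no local conditions. Let $\pi_\mfp(e)$ be the probability that a primitive form over $\cO_\mfp$ has index $\mfp^e$. The same count shows that, in the limit, $[\mfc(f)]$ is uniform and the valuations of $\mfi(f)$ have the laws $\pi_\mfp$, all independently. So for a character $\chi$ of $\Cl(K)$, the mean of $\overline\chi(\St(L_f/K))$ tends to $0$ if $\chi^{n-1}\ne1$, and otherwise to the absolutely convergent product
\[
\prod_\mfp\sum_{e\ge0}\pi_\mfp(e)\chi(\mfp)^e.
\]
A singular point of a primitive form has degree $m\le n/2$, and a given point of degree $m$ is singular on a set of measure at most $q^{-3m}$. Hence
\[
1-\pi_\mfp(0)\le\frac1{1-q^{-n-1}}\Big(\frac{q+1}{q^3}+\sum_{m\ge2}\frac{q^{-2m}}m\Big)\le\frac{64}{63}\cdot\frac5{12}<\frac12,
\]
so no factor of the product vanishes. Equidistribution therefore holds exactly when no nontrivial $\chi$ has $\chi^{n-1}=1$.
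\end{proof}

\end{document}
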